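\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Power of Random Score Generators in\\ Subadditive Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{score algorithm} of Correa and Cristi, which underlies the best known prophet inequalities for buyers with subadditive valuations. Every buyer draws a random score for every item and takes the remaining items on which she outscores an imaginary copy of the market. Better score generators recently raised its competitive ratio from $1/6$ to $1/4$. We prove that $1/4$ is \emph{exactly} the best ratio attainable by \emph{neutral} generators, that is, generators that do not depend on the names of the items. The generators may use real scores, the valuations, the priors and the arrival order, and they need not be efficient. The bound holds against the expected offline optimum. The best previous upper bound was about $0.444$. We do not determine the optimal ratio of unrestricted online algorithms.
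\end{abstract}

\section{Introduction}

Selling a set of indivisible items to buyers who arrive one at a time is a basic problem of online allocation. In the prophet model, the valuations are drawn independently from known distributions. Each buyer must be given a bundle on arrival, and the expected welfare is compared with that of a \emph{prophet} who sees all valuations in advance. The best possible ratio is $1/2$ for a single item~\cite{KS78}, and it remains $1/2$ for many items and XOS valuations~\cite{FGL15}.

For subadditive valuations, the first constant ratio was obtained by Correa and Cristi~\cite{CC23}. In their algorithm every buyer has a \emph{random score generator}, which turns her valuation into a random score for each item. The seller runs the generators on an imaginary market and uses the highest imaginary score of each item as its threshold. An item then goes to the first real buyer whose score exceeds the threshold. Correa and Cristi proved that some generators achieve the ratio $1/6$. MacRury et al.~\cite{MNPSSS} constructed such generators efficiently, and Kroll, MacRury, Reiffenh\"auser and Sundaram~\cite{KMRS} recently found generators with ratio $1/4-\varepsilon$.

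These three results use the same algorithm with different generators, so it is natural to ask how far better generators can go. The known impossibility results leave a wide gap. They apply to all online algorithms, and the strongest one, announced by Cristi and Zhang~\cite{CZ26}, is about $0.444$.

We close this gap for \emph{neutral} generators, which respect the symmetries of the instance. Any rule that determines the generators without using the names of the items has this property. We show that for every $\varepsilon>0$ there is an instance on which all neutral generators obtain at most a $1/4+\varepsilon$ fraction of the prophet's welfare (Theorem~\ref{thm:main}). The generators of~\cite{KMRS} can be taken to be neutral, so the constant is tight. This falls short of the main question left open in~\cite{KMRS}, which concerns arbitrary online algorithms. It shows that an improvement must either change the algorithm or break the symmetry between items in a coordinated way.

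The proof starts from a duality argument. If a ratio above $1/4$ were always attainable, then three typical runs of the algorithm would jointly give some buyer all of a bundle that the prophet might give her. We show that any three typical runs miss a common item. To find it, we take a random item that is requested by many competitors in each run. A run can hand over such an item only if both the threshold and the buyer's score are unusually high on it. The three runs may be correlated, so the score or the threshold of one run may react to the requests made in another. However, the score and the threshold of one run are independent, and we prove that they almost never react to the \emph{same} request. Choosing the numbers of requests on three well separated scales then defeats all three runs.

\medskip\noindent{\bf Related Work.}
Feige~\cite{Fei09} gave a $1/2$-approximation for offline welfare maximization with subadditive valuations. The idea of bidding an independent copy of the competing bids is due to Feldman, Fu, Gravin and Lucier~\cite{FFGL13}. D\"utting, Kesselheim and Lucier~\cite{DKL20} obtained the ratio $\Omega(1/\log\log m)$ for $m$ items with posted prices, and Chawla and Dang~\cite{CD26} obtained a constant ratio from a single sample.

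On the negative side, Cristi and Zhang~\cite{CZ26} showed that $1/2$ is unattainable with four buyers, and Kroll et al.~\cite{KMRS} proved an upper bound of about $0.460$. Both papers use valuations defined by minimum covers, as we do. Our item set is a product space, in the spirit of the partition systems used in~\cite{EH26,KMRS}. The other tools are the Hoeffding decomposition~\cite[Chapter~8]{OD14}, McDiarmid's inequality~\cite{McD89}, the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, and the forbidden pattern of interval orders~\cite{Fis70}.

\section{Preliminaries}

There are $n$ \emph{buyers} and a finite set $M$ of \emph{items}. A \emph{valuation} is a monotone function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$ and $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Buyer $t$ draws her valuation $v_t$ from a known, finitely supported distribution $\mathcal D_t$, independently of the others. The buyers arrive in a fixed, known order, and we write $s<t$ if $s$ arrives before $t$. We denote by $\OPT$ the maximum of $\sum_t v_t(S_t)$ over disjoint bundles $S_t$.

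\medskip\noindent{\bf The Score Algorithm.}
A \emph{generator} for buyer $t$ maps each of her valuations to a distribution over score vectors $b_t:M\to\mathbb R_{\ge0}$. Given a generator for every buyer, the algorithm draws imaginary valuations $v'_t\sim\mathcal D_t$ and scores $b'_t$ for them. It sets the \emph{threshold} of item $x$ to $\tau(x)=\max_t b'_t(x)$. When buyer $t$ arrives, it draws scores $b_t$ for $v_t$ and gives her the remaining items with $b_t(x)>\tau(x)$. All draws use independent randomness. Thus buyer $t$ receives
\begin{equation}\label{eq:alloc}
A_t=\Big\{x\in M:\ b_t(x)>\tau(x)\ge\max_{s<t}b_s(x)\Big\},
\end{equation}
and the welfare is $\ALG=\sum_t v_t(A_t)$.

\medskip\noindent{\bf Neutrality.}
A permutation $\sigma$ of $M$ acts on valuations and scores by $(\sigma v)(\sigma S)=v(S)$ and $(\sigma b)(\sigma x)=b(x)$.

\begin{definition}
A \emph{symmetry} of an instance is a permutation of $M$ that preserves every $\mathcal D_t$. The generators are \emph{neutral} if $(\sigma v_t,\sigma b_t)$ has the same distribution as $(v_t,b_t)$, for every buyer $t$ and every symmetry $\sigma$.
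\end{definition}

\noindent{\bf Hoeffding Decomposition.}
Consider a product of copies of $[q]=\{1,\dots,q\}$ with the uniform measure. Every real function $F$ on it can be written uniquely as $F=\sum_S F_S$, where $F_S$ depends only on the coordinates in $S$ and has mean zero in each of them. The parts are orthogonal, $F_\emptyset=\E[F]$, and $\sum_S\|F_S\|^2=\E[F^2]$.

\section{Instances and Covers}\label{sec:instance}

In this section, we describe a family of instances. We show that if none of them is hard, then three runs of the algorithm cover one of the prophet's bundles.

Let $N\ge2$, $n=N^2$ and $q=20n$. The buyers are the points of the grid $[N]^2$. They arrive in increasing order of their first coordinate. They also have a \emph{priority} order $\prec$, which is increasing in the second coordinate. In both orders, ties are broken by the other coordinate. For a buyer $t$, let
\[
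\Lambda(t)=\{s: s<t\text{ and }s\prec t\},\qquad V(t)=\{s: s<t\text{ or }s\prec t\}.
\]
The item set is $M=[q]^n$, with one coordinate for each buyer. Buyer $t$ has a \emph{type} $\theta_t$, uniform in $[q]$. If her type is $i$, she is interested only in $X_{t,i}=\{x: x_t=i\}$. For $w\in[q]^n$, define
\[
O_t(w)=\{x: x_t=w_t,\text{ and }x_s\ne w_s\text{ for all }s\succ t\}.
\]
For a fixed $w$ these sets are pairwise disjoint.

Let $\mathcal K$ be the set of families $v=(v_{t,i})$ of valuations with values in $[0,1]$ such that
\[
v_{t,i}(S)=v_{t,i}(S\cap X_{t,i})\ \text{ for all }S,\qquad v_{t,i}(O_t(w))=1\ \text{ whenever }w_t=i.
\]
This is a nonempty polytope. Each $v\in\mathcal K$ defines an instance, in which buyer $t$ has valuation $v_{t,\theta_t}$. The allocation $(O_t(\theta))_t$ shows that $\OPT=n$ always.

Let $\Gamma$ be the group that permutes the values of each coordinate separately. It acts on items, on types and on $\mathcal K$. Distinct types have distinct valuations, so we regard generators as functions of the type. A profile $g$ of generators is \emph{invariant} if $\Gamma$ preserves the distribution of $(\theta_t,b_t)$ for every $t$. If $v$ is fixed by $\Gamma$, then all neutral generators for $v$ are invariant.

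Let $G$ be a finitely supported distribution over invariant profiles. A \emph{run} consists of a profile $g\sim G$, a uniformly random buyer $t$, and the real and imaginary types and scores $(\theta_s,b_s)_s$ and $(\theta'_s,b'_s)_s$ drawn according to $g$. We denote its distribution by $\mathbb P_G$. The \emph{outcome} of the run is $(t,\theta_t,A)$, where $A=A_t\cap X_{t,\theta_t}$.

\begin{definition}
Three outcomes $(t,i,A^1),(t,i,A^2),(t,i,A^3)$, not necessarily distinct, form a \emph{cover} if $A^1\cup A^2\cup A^3\supseteq O_t(w)$ for some $w$ with $w_t=i$. Three runs form a cover if their outcomes do.
\end{definition}

\begin{lemma}\label{lem:cover}
For every $N$ and $\varepsilon>0$, at least one of the following holds.
\begin{enumerate}
\item[(i)] For some $v\in\mathcal K$, all neutral generators have $\E[\ALG]\le(1/4+\varepsilon)n$.
\item[(ii)] There are a distribution $G$ and a random cover, each of whose three runs has distribution at most $(3/\varepsilon)\,\mathbb P_G$.
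\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E[\ALG]/n=\E[v_{t,\theta_t}(A)]$. This payoff is linear in $v$ and in the distribution of the outcome. Apply the minimax theorem to $\mathcal K$ and the closed convex hull of the outcome distributions of invariant profiles.

Suppose that the value of the game is at most $1/4+\varepsilon$. Take an optimal $v$ and average it over $\Gamma$. This does not change its payoff against any invariant profile, and the average is fixed by $\Gamma$. So (i) holds.

Otherwise, some $G$ has payoff greater than $1/4+\varepsilon$ against every $v\in\mathcal K$. Let $p$ be its outcome distribution. Give nonnegative weights to the ordered covers so that each outcome $o$ is used with total weight at most $p(o)$, counting multiplicities. Choose the weights to maximize their sum $\delta$, and call an outcome \emph{slack} if its constraint is strict. By maximality, no three slack outcomes form a cover. The other outcomes have total probability at most $3\delta$.

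Let $c_{t,i}(S)$ be the least number of sets $A$, with $(t,i,A)$ slack, whose union contains $S\cap X_{t,i}$. It is $\infty$ if there are no such sets. Then $v_{t,i}=\frac14\min\{4,c_{t,i}\}$ is a valuation. It equals $1$ on every $O_t(w)$ with $w_t=i$, so $v\in\mathcal K$. It is at most $1/4$ on slack outcomes. Hence $\frac14+\varepsilon<\frac14+\frac34\cdot3\delta$, which gives $\delta>\varepsilon/3$.

Now draw a cover with probability proportional to its weight, and draw each run from $\mathbb P_G$ conditioned on its outcome. Each run has distribution at most $\mathbb P_G/\delta$, so (ii) holds.
\end{proof}

\section{Typical Runs}\label{sec:typical}

In this section, we establish three properties of a run drawn from $\mathbb P_G$. All bounds are uniform in $G$, and asymptotic notation refers to $N\to\infty$ with the other parameters fixed.

\subsection{Score levels}

Fix an invariant profile. Let $\pi_s$ be the distribution of $b_s(x)$ given $\theta_s=x_s$. It does not depend on $x$, because $\Gamma$ is transitive on the items. For $k\ge1$, the $k$-th \emph{level} of buyer $t$ is
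\[
\ell_k(t)=\max\{h:\pi_t([h,\infty))\ge2^{-k}\}.
\]
The levels are nondecreasing in $k$, and $\pi_t((\ell_k(t),\infty))\le2^{-k}$. We measure how often other buyers reach them by
\[
a_k(s,t)=\pi_s([\ell_k(t),\infty)),\qquad
\alpha_k(t)=\frac1n\sum_{s\in\Lambda(t)}a_k(s,t),\qquad
\beta_k(t)=\frac1n\sum_{s\in V(t)}a_k(s,t).
\]
Informally, the next lemma says that a typical buyer is either matched at every level by $\Lambda(t)$, or outbid altogether by a part of $V(t)$.

\begin{lemma}\label{lem:levels}
For every $\gamma>0$ there are $\xi>0$ and an integer $R$ with the following property. If $R$ divides $N$, then for all $k,k'$, fewer than $\gamma n$ buyers $t$ satisfy both $\alpha_k(t)<\xi2^{-k'}$ and $\beta_{k'}(t)<\xi2^{-k}$.
\end{lemma}

\begin{proof}
By~\cite{KST54}, there is an $R$ such that any set of at least $\gamma R^2/2$ cells of an $R\times R$ array contains all sixteen cells determined by some four rows and four columns. Let $\xi=\gamma/(10R^2)$. Let $Z$ be the set of buyers in the statement, and suppose that $|Z|\ge\gamma n$.

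Take $t\in Z$. If $\ell_{k'}(s)\ge\ell_k(t)$, then $a_k(s,t)\ge2^{-k'}$. If $\ell_k(s)\ge\ell_{k'}(t)$, then $a_{k'}(s,t)\ge2^{-k}$. So each of the following has fewer than $\xi n$ exceptions $s$:
\begin{equation}\label{eq:order}
\ell_{k'}(s)<\ell_k(t)\ \text{ for }s\in\Lambda(t),\qquad\qquad \ell_k(s)<\ell_{k'}(t)\ \text{ for }s\in V(t).
\end{equation}

Divide the grid into $R^2$ equal square cells. At least $\gamma R^2/2$ of them contain at least $\gamma n/(2R^2)$ points of $Z$. Find a $4\times4$ array of such cells, indexed in increasing order of the two coordinates. Pick $s,t,s',t'$ independently and uniformly from the points of $Z$ in its cells $(1,3),(2,4),(3,1),(4,2)$, respectively. Then $s\in\Lambda(t)$, $t\in V(s')$, $s'\in\Lambda(t')$ and $t'\in V(s)$. Each of these four pairs is an exception to \eqref{eq:order} with probability at most $1/5$. Hence some choice satisfies
\[
\ell_{k'}(s)<\ell_k(t)<\ell_{k'}(s')<\ell_k(t')<\ell_{k'}(s),
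\]
which is a contradiction.
\end{proof}

\subsection{Scores and thresholds}

For the rest of the section we condition on $g$, $t$ and $\theta_t$. We write $\ell_k=\ell_k(t)$ and $X=X_{t,\theta_t}$, and we view $X$ as a product space with coordinates $s\ne t$.

A \emph{request} is a pair $(s,i)$ of a buyer $s\ne t$ and a value $i\in[q]$. An item $x$ \emph{meets} it if $x_s=i$. A set of requests is \emph{proper} if its buyers are distinct. Let $F:X\to[0,1]$. For a proper set $P$, let $F(P)$ be the mean of $F$ over the items that meet all requests of $P$. A proper set $z$ assigns values to a set $S$ of coordinates, and we put $\widehat F(z)=F_S(z)$. Then
\begin{equation}\label{eq:fourier}
F(P)=\sum_{z\subseteq P}\widehat F(z),\qquad\qquad \sum_z q^{-|z|}\widehat F(z)^2=\E[F^2]\le\E[F].
\end{equation}
The \emph{influence} of a request $y$ on $F$ is
\[
I_F(y)=\sum_{z\ni y}\frac{q^{1-|z|}}{|z|}\,\widehat F(z)^2 .
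\]
By \eqref{eq:fourier}, $\sum_y I_F(y)\le q$.

\begin{lemma}\label{lem:influence}
Let $C\ge1$, and let $y_1,\dots,y_L$ be independent random requests, each taking any given value with probability at most $C/q$. Write $y_J=\{y_j:j\in J\}$. Let $\mathcal E$ be the event that the $L$ buyers are distinct, and let $\kappa(L)=2^L\sqrt{L!\,C^L}$. Then the following hold for every $F:X\to[0,1]$.
\begin{enumerate}
\item[(a)] $\E[\mathbf 1_{\mathcal E}\,F(y_{[L]})]\le\kappa(L)\sqrt{\E[F]}$.
\item[(b)] If $J_0\subseteq[L]$ and always $I_F(y_j)\le\zeta$ for all $j\notin J_0$, then $\E[\mathbf 1_{\mathcal E}\,|F(y_{[L]})-F(y_{J_0})|]\le\kappa(L)\sqrt\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|J|=d$. A proper set $z$ of size $d$ equals $y_J$ with probability at most $d!\,(C/q)^d$. So \eqref{eq:fourier} gives $\E[\mathbf 1_{\mathcal E}\widehat F(y_J)^2]\le L!\,C^L\,\E[F]$. In case (b), if $J$ contains some $j\notin J_0$, then conditioning on $y_j$ gives
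\[
\E[\mathbf 1_{\mathcal E}\widehat F(y_J)^2]\le\sum_y\Pr[y_j=y]\,(d-1)!\,(C/q)^{d-1}\sum_{z\ni y,\,|z|=d}\widehat F(z)^2\le L!\,C^L\zeta .
\]
Both claims follow from the first identity in \eqref{eq:fourier}, by applying the Cauchy--Schwarz inequality to each of the at most $2^L$ terms.
\end{proof}

We apply this to the functions $B_k=\mathbf 1[b_t>\ell_k]$ and $T_k=\mathbf 1[\tau<\ell_k]$ on $X$. A request $y$ is \emph{heavy for the score} if $\sum_k2^{-k}I_{B_k}(y)>n^{-1/4}$. It is \emph{heavy for the threshold} if $\sum_k2^{-k}I_{T_k}(y)>n^{-1/4}$. There are at most $qn^{1/4}$ requests of each kind. A buyer $s\ne t$ is \emph{bad} if some request $(s,i)$ is heavy for both, or if her real request $(s,\theta_s)$ is heavy for either.

\begin{lemma}\label{lem:bad}
The expected number of bad buyers is $O(n^{3/4})$.
\end{lemma}

\begin{proof}
Let $u_s$ and $u'_s$ be the expected numbers of requests $(s,i)$ that are heavy for the score and for the threshold, respectively. By invariance, each request $(s,i)$ is heavy for the threshold with probability $u'_s/q$. Since $b_t$, $\tau$ and $\theta_s$ are independent, buyer $s$ is bad with probability at most
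\[
\min\Big\{1,\frac{u_su'_s}{q}\Big\}+\frac{u_s+u'_s}{q}\le\sqrt{\frac{u_su'_s}{q}}+\frac{u_s+u'_s}{q}\le\frac{2(u_s+u'_s)}{\sqrt q}.
\]
The lemma follows because $\sum_s(u_s+u'_s)\le2qn^{1/4}$ and $q=20n$.
\end{proof}

\subsection{Competitors}

Each buyer $s\ne t$ gives rise to two \emph{competitors}, a real one and an imaginary one, which we denote by $s$ and $s'$. A competitor $e$ of buyer $s$ has a type $\theta_e$, scores $b_e$ and a request $y_e=(s,\theta_e)$. Among the items of $X$ that meet $y_e$, let $m_k(e)$ be the fraction with $b_e(x)\ge\ell_k$. The competitors are independent, and $\E[m_k(e)]=a_k(s,t)$.

We show that on a commonly requested item, the scores of a few random competitors are nearly independent. This remains true when the item must meet further requests whose values are chosen adversarially. Take competitors $e_1,\dots,e_L$ and requests $z_1,\dots,z_{L'}$. If their $L+L'$ buyers are distinct, let $x$ be a uniform item of $X$ that meets $y_{e_1},\dots,y_{e_L},z_1,\dots,z_{L'}$, and define
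\[
\Delta_k(e;z)=\Big|\Pr_x\big[b_{e_j}(x)<\ell_k\text{ for all }j\big]-\prod_j\big(1-m_k(e_j)\big)\Big|.
\]
Otherwise let $\Delta_k(e;z)=0$. Finally, let
\[
W_{k,L,L'}=\E_{r_1,\dots,r_{L'}}\ \max_{i_1,\dots,i_{L'}\in[q]}\ \E_{e_1,\dots,e_L}\ \Delta_k\big(e;(r_1,i_1),\dots,(r_{L'},i_{L'})\big),
\]
where the buyers $r_j\ne t$ and the competitors $e_j$ are independent and uniform. This is a function of the run.

\begin{lemma}\label{lem:competitors}
For fixed $k,L,L'$, we have $\E[W_{k,L,L'}]=o(1)$.
\end{lemma}

\begin{proof}
Fix $e$ and $z$ with distinct buyers, and let $s_j$ be the buyer of $e_j$. Let $f_j(x)$ indicate that $b_{e_j}<\ell_k$ at the item obtained from $x$ by setting coordinate $s_j$ to $\theta_{e_j}$. This function does not depend on coordinate $s_j$, and its mean is $1-m_k(e_j)$. Thus $\Delta_k(e;z)=|Y-\mu|$, where $Y=\E_x\prod_jf_j(x)$ and $\mu=\prod_j(1-m_k(e_j))$.

Let $\sigma_j$ be independent and uniform among the elements of $\Gamma$ that act trivially on coordinates $s_j$ and $t$. By invariance and independence, replacing every $f_j$ by $f_j\circ\sigma_j$ does not change the distribution of $(Y,\mu)$. We make this replacement and take expectations over the $\sigma_j$ only. Then $\E[Y]=\mu$.

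Suppose that two items $x,\tilde x$ agree exactly on the set $Q$ of coordinates. Replacing a coordinate by a uniformly random different value multiplies a function of mean zero in that coordinate by $-1/(q-1)$, in expectation. Therefore
\[
\E_{\sigma_j}\big[f_j(\sigma_jx)f_j(\sigma_j\tilde x)\big]=\sum_S\Big(\frac{-1}{q-1}\Big)^{|S\setminus Q|}\|(f_j)_S\|^2 .
\]
The left side lies in $[0,1]$, and the term $S=\emptyset$ equals $(1-m_k(e_j))^2$. Let $\tilde x$ be an independent copy of $x$. Multiplying over $j$, we obtain
\[
\E[(Y-\mu)^2]\le\sum_j\Big(\frac1{q-1}+\sum_{S\ne\emptyset}\|(f_j)_S\|^2\,\Pr[S\subseteq Q]\Big).
\]
Only sets $S$ with $s_j\notin S$ contribute. We have $\Pr[S\subseteq Q]\le1/q$ unless $S$ is contained in the set of the other $L+L'-1$ buyers. For uniformly chosen buyers, this happens with probability at most $(L+L')/(n-1)$. So the expectation of $\Delta_k(e;z)$ over the run is bounded by a quantity that does not depend on the values $i_j$, and whose average over $e$ and $r$ is $O(n^{-1/2})$.

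It remains to handle the maximum. For fixed $z$, redrawing one of the $2n-2$ competitors changes $\E_e\Delta_k(e;z)$ by at most $L/(2n-2)$. By McDiarmid's inequality, this average exceeds its expectation by more than $n^{-1/4}$ with probability $e^{-\Omega(\sqrt n)}$. A union bound over the at most $(nq)^{L'}$ choices of $z$ completes the proof.
\end{proof}

\section{The Tight Ratio}

In this section, we show that three typical runs do not form a cover. We then observe that the resulting bound is attained.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an instance with subadditive valuations on which the score algorithm, with any neutral generators, has $\E[\ALG]\le(1/4+\varepsilon)\E[\OPT]$.
\end{theorem}

\begin{proof}
Suppose not. Then alternative (ii) of Lemma~\ref{lem:cover} holds for every $N$. We let $N$ tend to infinity through the factorials, so that it is eventually divisible by any given integer.

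\medskip\noindent\emph{Step 1: a sequence of typical covers.}
We attach to a run countably many statistics in $[0,1]$. The first ones are $\alpha_k=\alpha_k(t)$, $\beta_k=\beta_k(t)$, and the means $\rho_k$ of $B_k$ and $\varphi_k$ of $T_k$ over $X$. The others are the \emph{errors}: the fraction of bad buyers, the numbers $W_{k,L,L'}$, and
\[
\Big|\alpha_k-\frac1n\sum_{s\in\Lambda(t)}m_k(s)\Big|,\qquad\quad
\max\Big\{0,\ \beta_k^2-\frac1n\sum_{s\in V(t):\,\theta_s\ne\theta'_s}m_k(s)\,m_k(s')\Big\}.
\]
Every error has expectation $o(1)$ under $\mathbb P_G$. For the first two kinds, this is Lemmas~\ref{lem:bad} and~\ref{lem:competitors}. For the last two, condition on $g,t,\theta_t$. Each normalized sum then has independent terms and variance at most $1/n$. The first has mean $\alpha_k$. The second has mean at least $\frac1n\sum_{s\in V(t)}a_k(s,t)^2-\frac1q\ge\beta_k^2-\frac1q$.

By compactness, along a subsequence the joint distribution of the statistics of the three runs converges weakly to some $\nu$. Recall that each run has distribution at most $(3/\varepsilon)\mathbb P_G$. We claim that $\nu$-almost surely each of the three runs has the following properties.
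\begin{enumerate}
\item[(P1)] All errors are zero.
\item[(P2)] $\rho_k\to0$ as $k\to\infty$.
\item[(P3)] Either $\alpha_k>0$ for all $k$, or $\inf_k\beta_k>0$.
\end{enumerate}
Property (P1) is immediate. Property (P2) holds because $\rho_k$ has expectation at most $2^{-k}$ under $\mathbb P_G$, so $\sum_k\rho_k$ has finite expectation under $\nu$. For (P3), fix $k$ and $\gamma$. The condition in Lemma~\ref{lem:levels} defines an open set, and hence $\nu(\alpha_k=0,\ \beta_{k'}<\xi2^{-k})\le3\gamma/\varepsilon$ for every $k'$. These events increase with $k'$, so $\nu(\alpha_k=0,\ \inf_{k'}\beta_{k'}=0)\le3\gamma/\varepsilon$. Now let $\gamma\to0$.

Choose a point of the support of $\nu$ with these properties. Each of its neighborhoods has positive probability for all large $N$ in the subsequence. We can therefore \emph{fix} one cover for each such $N$ so that the statistics converge to this point. From now on, $\alpha_k,\beta_k,\rho_k,\varphi_k$ denote the limits, and a superscript $a\in\{1,2,3\}$ names the run. The three runs share $t$ and $X$, and $A^1\cup A^2\cup A^3\supseteq O_t(w)$ for some $w$. Call a run \emph{matched} if $\alpha_k>0$ for all $k$, and \emph{outbid} otherwise.

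\medskip\noindent\emph{Step 2: pools of competitors.}
For each run $c$ we choose a \emph{pool} $\Pi_c$ of its competitors, with at most one for each buyer.

Suppose that $c$ is matched. Consider its real competitors $s\in\Lambda(t)$ whose buyers are not bad in any of the three runs. Split them into four classes, by recording for each run $a\ne c$ whether the request $(s,\theta^c_s)$ is heavy for the score of $a$. Pass to a subsequence on which $\frac1n\sum m^c_k(s)$ converges for every class and every $k$. By (P1), the four limits add up to $\alpha^c_k>0$. They are nonincreasing in $k$, so one class has a positive limit for all $k$. This class is $\Pi_c$.

We say that $c$ is \emph{hidden} from the score (or threshold) of run $a$ if no request of $\Pi_c$ is heavy for it. Bad buyers were removed, so we have the following.
\begin{enumerate}
\item[(H)] A matched run is hidden from its own score and its own threshold. For each other run $a$, it is hidden from the score of $a$ or from the threshold of $a$.
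\end{enumerate}

Suppose that $c$ is outbid. For every $s\in V(t)$ with $\theta_s\ne\theta'_s$ in run $c$, we put one competitor in $\Pi_c$. It is the imaginary one if $s\prec t$ or $\theta'_s\ne w_s$. Otherwise it is the real one, and in this case $s<t$ and $\theta_s\ne w_s$. The chosen competitor $e$ has $m_k(e)\ge m_k(s)m_k(s')$. By (P1) and (P3), the sum $\frac1n\sum_{e\in\Pi_c}m^c_k(e)$ has lower limit at least $(\inf_{k'}\beta^c_{k'})^2>0$ for every $k$.

In both cases, the following hold for large $N$.
\begin{enumerate}
\item[(Q1)] Every competitor of $\Pi_c$ is imaginary or arrives before $t$.
\item[(Q2)] Every request $(s,i)$ of $\Pi_c$ has $s\prec t$ or $i\ne w_s$.
\item[(Q3)] $\eta n\le|\Pi_c|\le n$, for a constant $\eta>0$.
\end{enumerate}
Let $\mu^c_k>0$ be the lower limit of the average of $m^c_k$ over $\Pi_c$. For an outbid run, it is bounded away from zero uniformly in $k$. So there is an integer $L^*\ge1$ with $(1-\mu^c_k)^{L^*}\le1/10$ for all outbid $c$ and all $k$. There are also nondecreasing integers $L(k)\ge L^*$ with $(1-\mu^c_k)^{L(k)}\le1/10$ for all matched $c$.

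\medskip\noindent\emph{Step 3: a random item.}
Let $\varphi^a_\infty=\lim_k\varphi^a_k$ and $\delta_k=\max_a(\rho^a_k+\varphi^a_\infty-\varphi^a_k)$. By (P2), $\delta_k$ decreases to zero. Take $\kappa$ from Lemma~\ref{lem:influence} with $C=20/\eta$, and let $\psi(L)$ be the least $k$ with $\kappa(3L)\sqrt{\delta_k}\le1/10$. Define
\[
h_0=\psi(L^*),\qquad h_{r+1}=\max\{h_r,\psi(L(h_r))\},\qquad K=h_{21}.
\]
The matched runs receive distinct \emph{ranks} $r_c\in\{0,\dots,20\}$, which we specify in Step~4. For a matched run let $k_c=h_{r_c}$ and $L_c=L(k_c)$. For an outbid run let $k_c=K$ and $L_c=L^*$.

For each run $c$, draw $L_c$ competitors from $\Pi_c$, independently and uniformly. By (Q3), all their buyers are distinct with probability $1-o(1)$. In that case, let $x$ be a uniform item of $X$ that meets all their requests. Otherwise let $x$ be any item of $X$. All probabilities below refer to this experiment. By (Q2), only the unconstrained coordinates can put $x$ outside $O_t(w)$, so
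\begin{equation}\label{eq:inside}
\Pr[x\notin O_t(w)]\le n/q+o(1)=1/20+o(1).
\end{equation}

Next, fix a run $a$. We claim that the probability that all competitors drawn from $\Pi_a$ score below $\ell^a_{k_a}$ on $x$ is at most $1/10+o(1)$. The product $\prod_j(1-m^a_{k_a}(e_j))$ has expectation at most $1/10+o(1)$, by the choice of $L_a$. By (Q3), the probability differs from this expectation by at most $(2/\eta)^{L_1+L_2+L_3}\,W^a_{k_a,L_a,L'}+o(1)$, where $L'=\sum_{c\ne a}L_c$. This is $o(1)$ by (P1), which proves the claim. If $x\in A^a$, then by \eqref{eq:alloc} and (Q1) the threshold $\tau^a(x)$ is at least the score of every competitor of $\Pi_a$. Hence, for every $k\ge k_a$,
\begin{equation}\label{eq:split}
\Pr[x\in A^a]\le\frac1{10}+\Pr\big[b^a_t(x)>\ell^a_k\big]+\Pr\big[\ell^a_{k_a}\le\tau^a(x)<\ell^a_k\big]+o(1).
\end{equation}

We bound the two probabilities on the right with the following fact.
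\begin{enumerate}
\item[(R)] Let $k'\ge k\ge\psi(L)$. If every run $c$ with $L_c>L$ is hidden from the score of $a$, then $\Pr[b^a_t(x)>\ell^a_k]\le1/10+o(1)$. If every such run is hidden from the threshold of $a$, then $\Pr[\ell^a_k\le\tau^a(x)<\ell^a_{k'}]\le1/10+o(1)$.
\end{enumerate}
The two events have indicators $B^a_k$ and $T^a_{k'}-T^a_k$. A request that is not heavy has influence $O(n^{-1/4})$ on $B^a_k$, or on $T^a_k$ and $T^a_{k'}$, respectively. By Lemma~\ref{lem:influence}(b), dropping the requests of the hidden runs changes the probability by $o(1)$. At most $3L$ requests remain, and each indicator has mean at most $\delta_k+o(1)$ over $X$. So Lemma~\ref{lem:influence}(a) gives the bound $\kappa(3L)\sqrt{\delta_k}+o(1)$, and (R) follows.

\medskip\noindent\emph{Step 4: all three runs miss the item.}
We choose the ranks so that $\Pr[x\in A^a]\le3/10+o(1)$ for every $a$. There are finitely many rankings, so the $o(1)$ terms are uniform over them. For any ranking, (R) with $L=L(h_{20})$ gives
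\begin{equation}\label{eq:top}
\Pr[b^a_t(x)>\ell^a_K]\le1/10+o(1)\qquad\text{for every }a.
\end{equation}
If $a$ is outbid, the required bound follows from \eqref{eq:top} and \eqref{eq:split} with $k=K$.

Let $a$ be matched. Put $L=L(h_{r_a-1})$ if $r_a>0$, and $L=L^*$ otherwise. Then $k_a\ge\psi(L)$. Only $a$ itself and the matched runs of higher rank can draw more than $L$ competitors. By (H), run $a$ is hidden from its own score and threshold. So the required bound holds in each of the following cases.
\begin{itemize}
\item All runs of higher rank are hidden from the score of $a$. Use \eqref{eq:split} with $k=k_a$, together with (R).
\item All runs of higher rank are hidden from the threshold of $a$. Use \eqref{eq:split} with $k=K$, together with \eqref{eq:top} and (R).
\end{itemize}
By (H), one of these cases applies whenever at most one run has higher rank than $a$.

It remains to treat the run of lowest rank when all three runs are matched. We give the lowest rank to run $1$. If one of the two cases applies to it, any such ranking will do. Otherwise, by (H) and after renaming, run $2$ is hidden from the threshold of run $1$, and run $3$ is hidden from its score.

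Let $r_3=20$. Consider the experiment of Step~3 with only the requests drawn from $\Pi_3$. The ten events
\[
\ell^1_{h_{2r}}\le\tau^1(x)<\ell^1_{h_{2r+2}},\qquad r=0,\dots,9,
\]
are disjoint, so one of them has probability at most $1/10$ in that experiment. Fix this $r$, and let $r_1=2r$ and $r_2=2r+1$. Runs $1$ and $2$ are hidden from the threshold of run $1$. By Lemma~\ref{lem:influence}(b), the chosen event has probability at most $1/10+o(1)$ in the full experiment too. Run $3$ is hidden from the score of run $1$, so (R) with $L=L(h_{2r+1})$ gives $\Pr[b^1_t(x)>\ell^1_{h_{2r+2}}]\le1/10+o(1)$. Now \eqref{eq:split} with $k=h_{2r+2}$ gives the bound for run $1$.

Adding the three bounds and \eqref{eq:inside}, we get
\[
\Pr\big[x\in O_t(w)\setminus(A^1\cup A^2\cup A^3)\big]\ge1-\frac9{10}-\frac1{20}-o(1).
\]
This is positive for large $N$, which contradicts the fact that the three runs form a cover.
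\end{proof}

The matching guarantee is due to Kroll et al. We only need to check that their generators can be chosen to be neutral.

\begin{proposition}\label{prop:lower}
For every $\varepsilon>0$ and every instance, some neutral generators achieve $\E[\ALG]\ge(1/4-\varepsilon)\E[\OPT]$.
\end{proposition}

\begin{proof}
We recall the construction behind Theorem~1.1 of~\cite{KMRS} (see Section~1.2 there). Take an optimal solution of the ex-ante configuration LP with item capacities $\lambda<1$. Buyer $t$ draws a tentative bundle from this solution, given her valuation. Her score is $\min\{H,1+\Theta_t(x)\}$ on the tentative bundle and $0$ elsewhere, where $H$ is an integer and $\Theta_t$ is drawn independently as follows. Take two independent score profiles $b',b''$ from the same generators. Call $\max_sb'_s(x)$ eligible if it is at least $\max_{s<t}b''_s(x)$, and likewise with $b'$ and $b''$ exchanged. Then $\Theta_t(x)$ is the smallest eligible value. Kroll et al.\ prove that this distributional equation has a solution, and that it yields the ratio $1/4-\varepsilon$ when $\lambda$ is close to $1$ and $H$ is large.

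By averaging, we may choose the optimal LP solution to be fixed by all symmetries of the instance. For $1\le h\le H$, the vector $\min\{h-1,\Theta_t\}$ is a function of the scores in $b',b''$ truncated at $h-1$. So the distributions of the scores truncated at $h-1$ determine the generators truncated at $h$. By induction on $h$, the equation has only one solution. A symmetry maps solutions to solutions, and therefore this solution is neutral.
\end{proof}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, the competitive ratio of the score algorithm with the best neutral generators is exactly $1/4$.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses three facts about the threshold. Its distribution is invariant, it is independent of the real buyers, and it is at least every imaginary score. So the theorem also holds when the threshold is the maximum over any number of imaginary markets. The proof does not cover generators that share randomness with the threshold or that are not neutral, since Lemmas~\ref{lem:bad} and~\ref{lem:competitors} rely on independence and invariance. Whether such an algorithm can beat $1/4$ remains open.
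\end{remark}

\begin{thebibliography}{99}

\bibitem{CD26}
S.~Chawla and T.~Dang.
A constant-factor single-sample prophet inequality for subadditive valuations.
arXiv:2611.31685, 2026.

\bibitem{CC23}
J.~Correa and A.~Cristi.
A constant factor prophet inequality for online combinatorial auctions.
In \emph{STOC}, pages 686--697, 2023.

\bibitem{CZ26}
A.~Cristi and J.~Zhang.
The optimal competitive ratio for subadditive online combinatorial auctions is less than $1/2$.
arXiv:2611.24920, 2026.

\bibitem{DKL20}
P.~D\"utting, T.~Kesselheim, and B.~Lucier.
An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions.
In \emph{FOCS}, 2020.

\bibitem{EH26}
H.~Esfandiari and M.~Hajiaghayi.
Prophet secretary for matroids and XOS valuations: a separation at $1-1/e$ and a $0.6767$ guarantee for i.i.d.\ weights.
arXiv:2611.06891, 2026.

\bibitem{Fei09}
U.~Feige.
On maximizing welfare when utility functions are subadditive.
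\emph{SIAM Journal on Computing}, 39(1):122--142, 2009.

\bibitem{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
Simultaneous auctions are (almost) efficient.
In \emph{STOC}, 2013.

\bibitem{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial auctions via posted prices.
In \emph{SODA}, pages 123--135, 2015.

\bibitem{Fis70}
P.~C. Fishburn.
Intransitive indifference with unequal indifference intervals.
\emph{Journal of Mathematical Psychology}, 7(1):144--149, 1970.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloquium Mathematicum}, 3:50--57, 1954.

\bibitem{KS78}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}, pages 197--266. Marcel Dekker, 1978.

\bibitem{KMRS}
T.~Kroll, C.~MacRury, R.~Reiffenh\"auser, and S.~M. Sundaram.
An efficient $1/4$-competitive prophet inequality for subadditive combinatorial allocations.
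arXiv:2612.11643, 2026.

\bibitem{MNPSSS}
C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla, S.~M. Sundaram, and C.~Swamy.
Efficient algorithms for online subadditive combinatorial allocations.
arXiv:2610.09050, 2026. To appear in \emph{SODA} 2027.

\bibitem{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
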